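# Upper limits on the annual modulation effect of a relic neutralino in supergravity schemes, for an arbitrary velocity distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The DAMA annual modulation effect was once shown to be compatible with a relic neutralino in supergravity. It is now excluded for conventional halos, but specially chosen streams can evade comparisons among different targets. We derive analytic limits which hold for every velocity distribution and require no unification condition. Under stated conditions on the spectrum and the detectors, a neutralino of any mass above 46 GeV gives an amplitude below $1.1\times10^{-4}$ cpd/kg/keV at 4–6 keV (90% C.L.), whatever the time profile of the signal. This is 60 times less than the DAMA value. Above 90 GeV, our limit on a cosine modulation at 2–6 keV is 30 times stronger than that of ANAIS-112 and COSINE-100 combined. A weaker limit covers all lighter neutralinos.

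## I. Introduction

The DAMA data [1] show an annual modulation of the counting rate in NaI, with amplitude $S_m=(10.2\pm0.8)\times10^{-3}$ cpd/kg/keV at 2–6 keV. The bins at 4–6 keV average to $(7.0\pm1.0)\times10^{-3}$ cpd/kg/keV. In Ref. [2], Bottino, Donato, Fornengo and Scopel showed by a parameter scan that the first such data were compatible with a relic neutralino in supergravity (SUGRA). Their modulation region $R$ requires $\sigma^{(\rm nucleon)}_{\rm scalar}\gtrsim10^{-9}$ nb.

For a Maxwellian halo, region $R$ is now excluded by more than five orders of magnitude [3]. Fits with general interactions also fail [4], the most recent one allowing for a rescaled velocity dispersion. Much less is known for an arbitrary halo. ANAIS-112 and COSINE-100 use the same target as DAMA and find $S_m=(2.7\pm2.1)\times10^{-3}$ cpd/kg/keV at 2–6 keV [5], which corresponds to $S_m<5.4\times10^{-3}$ at 90% C.L.

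Halo-independent comparisons among different targets [6,7] strongly disfavour the DAMA signal for chosen couplings. The modulation bounds of Ref. [7] use either an expansion in the Earth's velocity or the positivity of the rate. Ibarra and Rappelt [8] treated arbitrary streams and the actual running periods. They found regions where the DAMA amplitudes at 2–3.5 keV remained compatible with PandaX or PICO-60. Couplings and halo were varied together in Ref. [9], but only for time-independent signals.

In the present paper we bound the neutralino signal in NaI uniformly in the mass, the couplings and the velocity distribution. Fast particles are limited by xenon data. Slow particles, which a xenon detector may miss, are limited by the largest couplings that a neutralino can have. To our knowledge, this combination and the resulting limits are new. We borrow the decomposition into streams [8], the kinematical similarity of iodine and xenon [10], and the observation that several isotopes prevent a complete isospin cancellation [11].

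## II. SUGRA models

We take the field content of the MSSM, with arbitrary complex gaugino masses and $\mu$. The neutralino is

$$\chi=a_1\tilde\gamma+a_2\tilde Z+a_3\tilde H_1+a_4\tilde H_2,\qquad P=|a_1|^2+|a_2|^2 .$$

We impose no condition at the GUT scale and none on the relic abundance. Both the universal and the non-universal boundary conditions of Ref. [2] are therefore allowed. With $\tau=\tan\beta+\cot\beta$, we assume:

(a) the scattering is elastic and proceeds through the usual scalar and axial contact interactions;

(b) $m_h=125$ GeV, the $h$–nucleon coupling obeys $|g_h|\le1.5\times10^{-3}$ (about 30% above its standard value), and up-type and down-type quarks each supply at most 0.2 of the nucleon mass $m_N$;

(c) $m_H\ge100\sqrt\tau$ GeV;

(d) the $u,d,s$ squarks obey $m_{\tilde q}^2-m_\chi^2\ge M^2$, with $M=1.5$ TeV;

(e) the local density is $\rho_\chi\le0.7$ GeV cm$^{-3}$.

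Conditions (c) and (d) are motivated by the LHC searches [12]. Our main result concerns $m_\chi\ge46$ GeV, the LEP limit in unified schemes [13].

The neutralino mass matrix obeys $\mathcal M a=m_\chi a^*$. Its two higgsino rows do not contain the gaugino masses:

$$m_Z\cos\beta\,a_2-\mu a_4=m_\chi a_3^*,\qquad -m_Z\sin\beta\,a_2-\mu a_3=m_\chi a_4^* .\tag{1}$$

Let us first consider Higgs exchange. The scalar coupling of $\chi$ to a real field $\phi$ is ${\rm Re}(a^T\partial_\phi\mathcal M\,a)$, the derivative of its mass (see, e.g., Ref. [14]). For the two CP-even fields this gives $(2m_Z/v_0)\,{\rm Re}(a_2a_3)$ and $-(2m_Z/v_0)\,{\rm Re}(a_2a_4)$, with $v_0=246$ GeV. The couplings $c_h,c_H$ follow by a rotation, so that

$$c_h^2+c_H^2\le4P(1-P)\,\frac{m_Z^2}{v_0^2}\le\frac{m_Z^2}{v_0^2}.\tag{2}$$

The constant is optimal at every mass. Equality holds for $\tan\beta=1$ and $M_1=M_2=\mu=m_\chi+m_Z$, where $a=(0,1/\sqrt2,-1/2,1/2)$.

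The cross section is $\sigma^{(\rm nucleon)}_{\rm scalar}=\mu_N^2G_N^2/\pi$, where $\mu_N$ is the reduced mass and $G_N=c_hg_h/m_h^2+c_Hg_H/m_H^2$. By (b),

$$g_H^2\le(0.2\,m_N/v_0)^2(\cos^{-2}\beta+\sin^{-2}\beta)=(0.2\,m_N\tau/v_0)^2 .$$

The Schwarz inequality then gives

$$|G_N|\le\frac{m_Z}{v_0}\left[\frac{g_h^2}{m_h^4}+\left(\frac{0.2\,m_N\tau}{v_0m_H^2}\right)^2\right]^{1/2}.\tag{3}$$

Thus Higgs exchange can reach region $R$ only if $m_H\le57\sqrt\tau$ GeV. This is an analytic counterpart, with present inputs, of the limits $m_A\lesssim180$ and 330 GeV found by scanning in Ref. [2]. Under (c) we have $|G_N|\le4.6\times10^{-8}$ GeV$^{-2}$ and $\sigma^{(\rm nucleon)}_{\rm scalar}\le2.3\times10^{-10}$ nb.

Eq. (3) omits squark exchange and loops. To leave room for them, we assume only that

(f) the full scalar couplings obey $|G_p|,|G_n|\le10^{-7}$ GeV$^{-2}$, with arbitrary ratio and signs.

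We now turn to the axial interaction $d_q\,\bar\chi\gamma^\mu\gamma_5\chi\,\bar q\gamma_\mu\gamma_5q$ [15]. $Z$ exchange gives $d_u=-d_d=-d_s$, of modulus $G_F|\kappa|/(2\sqrt2)$, where $\kappa=|a_3|^2-|a_4|^2$. Multiplying Eqs. (1) by $a_3$ and $a_4$ and subtracting, we find

$$m_\chi\kappa=m_Za_2(a_3\cos\beta+a_4\sin\beta),\qquad\text{hence}\qquad|\kappa|\le\min\left(1,\frac{m_Z}{2m_\chi}\right).\tag{4}$$

The largest axial cross section allowed by the chargino limits was studied in Ref. [16].

The squark contributions to $d_q$ all have the same sign. Neglecting light-quark Yukawa couplings, their moduli are at most $[g^2/4+g'^2(Y_L^2+Y_R^2)]/(4M^2)$, where $Y_{L,R}$ are the quark hypercharges. The bracket is below 0.167 for $u$ and 0.125 for $d,s$.

We form the nucleon couplings $d_p,d_n$ with $(\Delta u,\Delta d,\Delta s)=(0.84,-0.43,-0.09)$. For $\zeta=1.36/1.18$, $Z$ exchange cancels in the combination

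$$d_0\equiv d_p+\zeta d_n=0.344\,d_u+0.538\,d_d-0.194\,d_s .$$

Therefore, in GeV$^{-2}$,

$$|d_0|\le0.032/M^2\le1.43\times10^{-8},\qquad|d_n|\le4.87\times10^{-6}|\kappa|+2.6\times10^{-8}.\tag{5}$$

## III. Rate for WIMP direct detection in an arbitrary halo

Let $f(\mathbf u)$ be any normalized, stationary velocity distribution in the solar frame. It may contain arbitrarily cold streams. As in Ref. [8], the laboratory speed is $v=|\mathbf u-\mathbf v_\oplus(t)|$, and we take a circular orbit with $v_\oplus=30$ km/s. Recoil energies are in keV throughout.

The largest recoil energy of a nucleus $T$ is $s_T^2$, where $s_T=m_\chi v\sqrt{2m_T}/(m_\chi+m_T)$. The rate per unit detector mass is

$$\Gamma(t)=\frac{\rho_\chi}{2m_\chi}\sum_{T}\sum_{c=s,a}w_TC_T^c\int d^3u\,\frac{f(\mathbf u)}{v}\int_0^{s_T^2}dE\,F_{T,c}^2(E)\,\epsilon_T(E).\tag{6}$$

Here $w_T$ is the mass fraction and $\epsilon_T$ the counting probability. The scalar and axial factors are

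$$C_T^s=\frac{(ZG_p+NG_n)^2}{\pi},\qquad C_T^a=\frac{16}{\pi}\Lambda_T^2,\qquad\Lambda_T=\sqrt{\frac{J+1}{J}}\,\bigl|\langle S_p\rangle d_p+\langle S_n\rangle d_n\bigr| .$$

As is customary, Eq. (6) has one form factor for each nucleus and channel. We adopt the following inputs.

i) The spins $(\langle S_p\rangle,\langle S_n\rangle)$ are $(0.224,0.024)$ for Na, $(0.342,0.031)$ for I, $(0.010,0.329)$ for $^{129}$Xe and $(-0.009,-0.272)$ for $^{131}$Xe [17]. The values of $J$ are $3/2$, $5/2$, $1/2$ and $3/2$.

ii) In both channels $F_{\rm Na}^2\le1$ and $F_{\rm I}^2\le e^{-E/22}+0.1$, while $F_{\rm Xe}^2\ge e^{-E/15}$ for $E\le30$. The Appendix checks these inequalities for standard form factors.

iii) In NaI, $w_{\rm Na}\le0.154$ and $w_{\rm I}\le0.847$. The quenching factors are $Q_{\rm Na}=0.3$ and $Q_{\rm I}=0.09$, without channeling. The observed energy is Gaussian, with mean $y=Q_TE$ and width $0.47\sqrt y$.

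iv) For xenon we use the XENON1T event count [18], since a likelihood limit derived for one spectrum need not hold for another. Two events were found in the reference region, of acceptance 0.475, in 0.9 t. The live time was 32.1 days in a first run and 246.7 days in a second run, which lasted between one year and 372 days. We replace the published efficiency by a lower step function $\epsilon_0$, equal to 0.1, 0.4 and 0.7 at 4–6, 6–10 and 10–30 keV, and zero elsewhere.

Without background subtraction, the 90% C.L. Poisson limit is 5.32 events. Denoting the live-time average by $\langle\cdot\rangle$, we have

$$\langle\Gamma_{\rm Xe}\rangle\le4.5\times10^{-5}\ \text{cpd/kg}.\tag{7}$$

Let us first compare the couplings of the targets, writing $C^c_{\rm Xe}=\sum w_TC_T^c$. We keep the isotopes $A=128,129,130,131,132,134,136$, with mass fractions rounded down to $0.018$, $0.259$, $0.040$, $0.211$, $0.270$, $0.106$, $0.091$. Completing the square gives

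$$\pi C^s_{\rm Xe}=0.995\,U^2+4.55\,G_n^2,\qquad U=54\,G_p+77.43\,G_n .$$

The iodine amplitude is $(53/54)U-2.00\,G_n$, and the sodium amplitude is $(11/54)U-3.77\,G_n$. By the Schwarz inequality, for every $G_n/G_p$,

$$C^s_{\rm I}\le1.85\,C^s_{\rm Xe},\qquad C^s_{\rm Na}\le3.2\,C^s_{\rm Xe}.\tag{8}$$

In the axial channel we substitute $d_p=d_0-\zeta d_n$ and set $\Lambda_{\rm Xe}^2=\sum w_T\Lambda_T^2$. The triangle inequality gives

$$\Lambda_{\rm Xe}\ge0.3199|d_n|-0.0104|d_0|,\quad\Lambda_{\rm I}\le0.430|d_n|+0.405|d_0|,\quad\Lambda_{\rm Na}\le0.303|d_n|+0.290|d_0|.\tag{9}$$

We eliminate $|d_n|$ and use $(p+q)^2\le\frac43p^2+4q^2$ together with Eq. (5). In GeV$^{-4}$,

$$C^a_{\rm I}\le2.41\,C^a_{\rm Xe}+7.4\times10^{-16},\qquad C^a_{\rm Na}\le1.2\,C^a_{\rm Xe}+3.8\times10^{-16}.\tag{10}$$

We call $k_T^c$ the coefficients of $C^c_{\rm Xe}$ in Eqs. (8) and (10).

Next we compare the kinematics. Let $x(v)$ be the smallest $s_T$ among the xenon isotopes, and define

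$$X(x)=\int_0^{x^2}\epsilon_0(E)\,e^{-E/15}dE\quad(x>0),\qquad X(x)=0\quad(x\le0).$$

Then

$$\langle\Gamma_{\rm Xe}\rangle\ge\frac{\rho_\chi}{2m_\chi}\,(C^s_{\rm Xe}+C^a_{\rm Xe})\int d^3u\,f(\mathbf u)\left\langle\frac{X(x(v))}{v}\right\rangle.\tag{11}$$

A stream might produce its NaI signal on days when the xenon detector was off. To control this, suppose that it has speed $v$ at some instant. Its speed $v'$ at any other time lies within $2v_\oplus$ of $v$. During the half year in which $\mathbf u\cdot\mathbf v_\oplus\le0$, we also have $v'\ge u\ge v-v_\oplus$. The second run contains at least 182.6 such days and at most 125.3 dead days. Hence at least 57 live days, more than 0.2 of the total, are of this kind. It follows that

$$v\left\langle\frac{X(x(v'))}{v'}\right\rangle\ge\frac{0.2\,X(x(v-v_\oplus))+0.8\,X(x(v-2v_\oplus))}{1+2v_\oplus/v}.\tag{12}$$

We consider two cases.

A) For $m_\chi\ge46$ GeV and the window 4–6 keV, we bound $\Gamma_{\rm NaI}(t)$ at every instant. Here $D(v)$ denotes the right side of Eq. (12).

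B) For $m_\chi\ge90$ GeV and the window 2–6 keV, we bound $\langle\Gamma_{\rm NaI}\rangle$. The targets are compared at equal times, and $D(v)=X(x(v))$.

Let $Y_T(s_T)$ be the energy integral in Eq. (6) for Na or I, evaluated with the upper bounds in ii). We prove in the Appendix that

$$Y_T(s_T)\le r_TD(v)\qquad\text{whenever }s_T\ge s_T^0,\tag{13}$$

with the constants of Table I. The last column follows from (f) and Eqs. (4), (5) and (9).

**Table I.**

| Case | $T$ | $r_T$ | $s_T^0$ | $Y_T(s_T^0)\le$ | $\sup Y_T/s_T\le$ | $C_T^s+C_T^a\le$ (GeV$^{-4}$) |
|---|---|---|---|---|---|---|
| A | Na | 10 | 2.7 | 0.0034 | 1.67 | $1.3\times10^{-11}$ |
| A | I | 2 | 4.2 | $2\times10^{-5}$ | 0.59 | $7.5\times10^{-11}$ |
| B | Na | 4 | 1.7 | 0.0023 | 3.82 | $4.7\times10^{-12}$ |
| B | I | 2.5 | 2.1 | $10^{-7}$ | 2.22 | $7.5\times10^{-11}$ |

For particles with $s_T\ge s_T^0$, we insert Eqs. (8), (10) and (13) in Eq. (6). By Eqs. (11) and (12), the terms proportional to $C^c_{\rm Xe}$ add up to at most $\alpha\langle\Gamma_{\rm Xe}\rangle$, where

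$$\alpha=\max_c\sum_{T={\rm Na,I}}w_Tk_T^cr_T .$$

Two contributions remain: the slow particles, with $s_T<s_T^0$, and the constant terms in Eq. (10). We express $1/v$ through $s_T$ and use (e) and $\int f=1$. A contribution with coupling factor $C$ is then at most

$$3.97\times10^{14}\ \text{cpd/kg}\ \times\ w_T\,\frac{C}{{\rm GeV}^{-4}}\,\frac{m_T}{m_\chi+m_T}\,\sup\frac{Y_T(s)}{\sqrt{2m_T}\,s}.\tag{14}$$

Here $\sqrt{2m_T}$ is 6544 keV$^{1/2}$ for Na and 15376 keV$^{1/2}$ for I, and the supremum runs over the speeds concerned. For slow particles it is bounded by the tabulated value at $s_T^0$ (see the Appendix). Eq. (14) decreases with $m_\chi$, so we evaluate it at the lowest mass.

Listing the xenon, slow-particle and squark terms in this order, we obtain, in cpd/kg,

$$\text{A:}\quad\Gamma_{\rm NaI}(t)\le8.1\,\langle\Gamma_{\rm Xe}\rangle+5.5\times10^{-5}+0.9\times10^{-5}\le4.3\times10^{-4},\tag{15}$$

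$$\text{B:}\quad\langle\Gamma_{\rm NaI}\rangle\le5.9\,\langle\Gamma_{\rm Xe}\rangle+1.2\times10^{-5}+2.4\times10^{-5}\le3.1\times10^{-4}.\tag{16}$$

Let $S_m$ be half the peak-to-peak variation of the signal, divided by the width of the window. Since the signal is non-negative, Eq. (15) gives our main result:

$$\boxed{S_m(4\text{–}6\ {\rm keV})\le1.1\times10^{-4}\ \text{cpd/kg/keV}\qquad(m_\chi\ge46\ {\rm GeV}).}\tag{17}$$

No time profile has been assumed. The amplitude of the first Fourier harmonic is at most $4/\pi$ times this limit.

In case B we take the profile fitted by the NaI experiments, $S_0+S_m\cos\omega(t-t_0)$, for which positivity requires $S_0\ge S_m$. The negative part of the cosine integrates to 116.3 days in one year. Counting the extra 7 days of the second run and all of the first run as unfavourable, we have

$$\langle\cos\omega(t-t_0)\rangle\ge-(116.3+7+32.1)/278.8>-0.56 .$$

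Thus $\langle\Gamma_{\rm NaI}\rangle\ge0.44\,S_m\times4$ keV, and

$$S_m(2\text{–}6\ {\rm keV})\le1.8\times10^{-4}\ \text{cpd/kg/keV}\qquad(m_\chi\ge90\ {\rm GeV}).\tag{18}$$

Let us now turn to lighter neutralinos, which are possible without gaugino unification. We use the setting of case A, where Eq. (13) holds for iodine at every mass. Iodine then contributes at most $2.1\times10^{-4}$ cpd/kg.

For $30\le m_\chi\le46$ GeV, the Appendix gives $r_{\rm Na}=140$, $s^0_{\rm Na}=3.2$ and $Y_{\rm Na}(3.2)\le0.18$. The same argument yields $\Gamma_{\rm NaI}(t)\le6.3\times10^{-3}$ cpd/kg.

For $m_\chi<30$ GeV we bound the whole sodium signal by Eq. (14). Here we strengthen (f) to $|G_{p,n}|\le5\times10^{-8}$ GeV$^{-2}$, which still exceeds the Higgs-exchange maximum. The width for $Z\to\chi\chi$ is $166\,\kappa^2(1-4m_\chi^2/m_Z^2)^{3/2}$ MeV and must be below 3 MeV [19]. The function

$$(1-4m_\chi^2/m_Z^2)^{-3/2}\,\frac{m_{\rm Na}}{m_\chi+m_{\rm Na}}$$

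is log-convex and does not exceed 1 at $m_\chi=0$ or 30 GeV. Hence $\kappa^2m_{\rm Na}/(m_\chi+m_{\rm Na})\le0.0181$ throughout this range. Eqs. (5) and (9) then give

$$(C^s_{\rm Na}+C^a_{\rm Na})\,\frac{m_{\rm Na}}{m_\chi+m_{\rm Na}}\le6.5\times10^{-13}\ {\rm GeV}^{-4},$$

and so $\Gamma_{\rm NaI}(t)\le1.04\times10^{-2}$ cpd/kg. Combining the two ranges,

$$S_m(4\text{–}6\ {\rm keV})\le2.6\times10^{-3}\ \text{cpd/kg/keV}\qquad(m_\chi<46\ {\rm GeV}).\tag{19}$$

This is more than four standard deviations below the DAMA value.

The main result depends only mildly on the theoretical conditions. Condition (f) enters only the slow-particle term, and a scalar cross section 100 times larger would still give $S_m<4\times10^{-4}$ cpd/kg/keV in Eq. (17). The squark term scales as $M^{-4}$. If the quenching factors are smaller constants $Q_T'$, then at fixed $y$ both $s_T$ and $D$ increase, while $Y_T$ grows by at most $Q_T/Q_T'$. The limits therefore weaken by at most the larger of these two ratios.

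## IV. Conclusions

We have bounded the annual modulation which a relic neutralino can produce in NaI, without a halo model and without a parameter scan. Under conditions (a)–(f) and inputs i)–iv), no SUGRA configuration with $m_\chi\ge46$ GeV supplies more than 1.6% of the DAMA amplitude at 4–6 keV. This holds for arbitrary phases, isospin violation, cold streams and time profiles. The compatibility found in Ref. [2] therefore cannot be restored by changing the velocity distribution.

For $m_\chi\ge90$ GeV, Eq. (18) is 30 times stronger than the direct limit from Ref. [5], although the latter applies to any particle. For $m_\chi<46$ GeV our margin is only a factor 2.7, and below 30 GeV it requires the tighter condition on the scalar coupling.

For a Maxwellian halo the published limits [3] remain much stronger than ours. We have not treated inelastic scattering, channeling, gravitational focusing by the Sun, or squarks nearly degenerate with the neutralino. Eqs. (15) and (16) are dominated by the xenon term, so a lower counting limit with similar efficiency and yearly coverage improves them directly.

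## Appendix

In this Appendix we check the form-factor inequalities and prove Eq. (13).

The Helm form factor [20] is $F=[3j_1(qr)/qr]\,e^{-q^2(0.9\,{\rm fm})^2/2}$, with $r=5.78$ fm for iodine and $r\le5.92$ fm for xenon. We use $3j_1(z)/z=\prod_n(1-z^2/z_n^2)$, where $\sum z_n^{-2}=1/10$. Below the first zero, $-\ln F^2$ is therefore convex in $E$. Its tangent at the origin gives $F_{\rm I}^2\le e^{-E/22.1}$, and beyond the zero $F_{\rm I}^2<0.01$. Its chord gives $F^2_{\rm Xe}\ge e^{-E/17}$ for $E\le30$.

The Gaussian spin form factor of Ref. [21] is $F^2=e^{-E/E_0}$, with $16<E_0<17$ for iodine and the odd xenon isotopes. Both choices satisfy ii). The added constant 0.1 leaves room for a plateau in the iodine spin response.

To bound $Y_T$, let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and set

$$b=0.47,\qquad K_\gamma(y',y)=\frac{1}{b\sqrt y}\,\varphi\!\left(\frac{y'-\gamma y}{b\sqrt y}\right).$$

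The detector response is $K_1$. Differentiation with respect to $y$ verifies that, for $y'>0$,

$$\gamma\int_0^yK_\gamma(y',\bar y)\,d\bar y=\Phi\!\left(\frac{\gamma y-y'}{b\sqrt y}\right)-e^{2\gamma y'/b^2}\,\Phi\!\left(-\frac{\gamma y+y'}{b\sqrt y}\right).\tag{A1}$$

For iodine $e^{-E/22}=e^{-y/1.98}$. Completing the square gives $e^{-y/1.98}K_1=e^{-\nu y'}K_\gamma$, where

$$\gamma=\sqrt{1+2b^2/1.98}=1.106,\qquad\nu=(\gamma-1)/b^2=0.4796 .$$

We drop the negative term in Eq. (A1) and integrate over $y'\ge y_1$, where $[y_1,y_2]$ is the window. Define $\psi(z)=\varphi(z)-z\Phi(-z)$ and $\ell_\gamma(y)=b\sqrt y\,\psi\bigl((y_1-\gamma y)/(b\sqrt y)\bigr)$. With $y=Q_Ts^2$,

$$Y_{\rm Na}(s)\le\frac{\ell_1(y)}{0.3},\qquad Y_{\rm I}(s)\le\frac{e^{-\nu y_1}\ell_\gamma(y)/\gamma+0.1\,\ell_1(y)}{0.09}.\tag{A2}$$

These bounds, divided by $s$, increase with $s$ because $\psi$ is decreasing. This justifies the treatment of slow particles in Eq. (14). Letting $y\to\infty$ in Eq. (A1) and integrating over the window gives

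$$Y_{\rm Na}(\infty)=\frac{y_2-y_1}{0.3},\qquad Y_{\rm I}(\infty)=\frac{1}{0.09}\left[\frac{e^{-\nu y_1}-e^{-\nu y_2}}{\nu\gamma}+0.1\,(y_2-y_1)\right].\tag{A3}$$

To bound $D$, fix $s=s_T(v)$. For a xenon isotope of mass $m_X$,

$$s_X(v-nv_\oplus)=\sqrt{\frac{m_X}{m_T}}\;\frac{(m_\chi+m_T)\,s-n\,m_\chi v_\oplus\sqrt{2m_T}}{m_\chi+m_X}.\tag{A4}$$

This is a ratio of linear functions of $m_\chi$, so its minimum lies at an end of the mass range. We use $m_{\rm Na}=21.41$ GeV, $m_{\rm I}=118.2$ GeV and $119.1\le m_X\le126.6$ GeV. At the values of $s$ in Table II, and for $n=1,2$, we find

$$x(v-nv_\oplus)\ge\begin{cases}0.949\,s-0.431\,n&\text{Na},\ m_\chi\ge46\ \text{GeV},\\0.798\,s-0.312\,n&\text{Na},\ m_\chi\ge30\ \text{GeV},\\s-1.54\,n&\text{I, any mass}.\end{cases}$$

Also, $2v_\oplus/v\le1.31/s$ for Na and $3.08/s$ for I. In case B, Eq. (A4) with $n=0$ gives $x\ge1.25\,s$ for Na and $x\ge0.99\,s$ for I.

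Finally, with $\eta=e^{-x^2/15}$,

$$X(x)=\begin{cases}1.5\,(0.7659-\eta)&4\le x^2\le6,\\0.1434+6\,(0.6703-\eta)&6\le x^2\le10,\\1.0848+10.5\,(0.5134-\eta)&10\le x^2\le30.\end{cases}$$

Substitution in these formulae gives Table II.

**Table II.** Upper bounds on $Y_T$ and lower bounds on $D$ at the points $s_j$, listed in the same order.

| Case | $s_j$ | $Y_T(s_j)\le$ | $Y_T(\infty)\le$ | $D(s_j)\ge$ | $r_T$ |
|---|---|---|---|---|---|
| A, Na | 2.7, 3.0, 3.2, 3.4, 3.7, 4.0 | 0.0034, 0.050, 0.180, 0.49, 1.46, 3.10 | 6.67 | 0.0054, 0.0184, 0.080, 0.153, 0.385, 0.70 | 10 |
| A, I | 4.2, 5.5, 6.3, 7.0 | $2\times10^{-5}$, 0.073, 0.69, 2.15 | 4.12 | 0.048, 0.425, 1.21, 2.20 | 2 |
| B, Na | 1.7, 2.1, 2.7, 3.5 | 0.0023, 0.091, 1.27, 5.63 | 13.34 | 0.038, 0.375, 1.56, 3.54 | 4 |
| B, I | 2.1, 3.3, 5.1 | $10^{-7}$, 0.020, 3.14 | 11.3 | 0.024, 1.32, 4.55 | 2.5 |
| A, Na, $m_\chi\ge30$ GeV | 3.2, 3.7 | 0.180, 1.46 | 6.67 | 0.0107, 0.119 | 140 |

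In each row $Y_T(s_{j+1})\le r_TD(s_j)$, where the point after the last is $\infty$. Both $Y_T$ and $D$ are non-decreasing. Hence, for $s_j\le s\le s_{j+1}$,

$$Y_T(s)\le Y_T(s_{j+1})\le r_TD(s_j)\le r_TD(s).$$

This proves Eq. (13) for all speeds and masses in the stated ranges. The inequality $Y_T(s)/s\le Y_T(s_{j+1})/s_j$ on the same intervals gives the suprema in Table I.
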